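\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\ov}{\overline}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gs}{{\sigma}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Twisted multi-homogeneous coordinate rings]{Ampleness, chain conditions and growth for twisted multi-homogeneous coordinate rings}
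\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keeler's criterion for the ampleness of $s$ commuting invertible bimodules requires all sufficiently large products of them to be ample. We show that one ample product is enough, together with a nefness condition on each bimodule separately. For an ample collection of any size, we then prove that the twisted multi-homogeneous coordinate ring is right noetherian if and only if it is left noetherian, if and only if each bimodule has a globally generated power. Finite generation is strictly weaker. With no noetherian hypothesis, the GK-dimension exceeds that of the diagonal subring by exactly $s-1$. On a scheme of dimension $d$ it lies between $d+s$ and $d^2+s$, and both bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonempty projective scheme over an algebraically closed field $k$. An automorphism $\gs$ and an invertible sheaf $\LL$ determine an invertible bimodule $\LL_\gs$, and with it the twisted homogeneous coordinate ring of Artin and Van den Bergh \cite{AV}. Keeler \cite{Ke1} proved that $\LL$ is $\gs$-ample exactly when $\gs$ is quasi-unipotent and the sheaf underlying one power of $\LL_\gs$ is ample. The ring is then noetherian and has integer GK-dimension.

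Chan \cite{Chan} attached an $\NN^s$-graded ring $B$ to a collection $\{(\LL_i)_{\gs_i}\}$ of $s$ commuting invertible bimodules, and defined ampleness for such collections. We follow \cite{Ke2} in calling it \emph{NC-ampleness}. The main theorem of \cite{Ke2} says that a collection is NC-ample, on either side, if and only if every $\gs_i$ is quasi-unipotent and the sheaf $\LL^{[\ov m]}$ underlying $(\LL_1)_{\gs_1}^{m_1}\cdots(\LL_s)_{\gs_s}^{m_s}$ is ample for all large $\ov m$.

When the automorphisms are trivial, this amounts to saying that each $\LL_i$ is nef and that their product is ample. Our first result gives the general criterion the same form. The notion of a $\gs$-nef sheaf (Definition~\ref{def:nef}) concerns only one bimodule, and includes all nef sheaves.

\begin{theorem}[see Theorem~\ref{th:criterion}]
A collection of commuting invertible bimodules is NC-ample if and only if each $\LL_i$ is $\gs_i$-nef and, for a single $\ov m\in\ZZ^s$, the sheaf $\LL^{[\ov m]}$ is ample and $\gs_1^{m_1}\cdots\gs_s^{m_s}$ is quasi-unipotent.
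\end{theorem}

There is also a version of Kleiman's criterion, in which no ample product need be exhibited.

For $s\geq2$, NC-ampleness does not make $B$ noetherian \cite[Example~5.1]{Chan}. Chan says that $\LL_\gs$ has property $(\ast)$ if it is the pullback of an ample bimodule under an equivariant morphism to a projective scheme. For $s=2$, he showed that an NC-ample pair with this property has a right noetherian ring \cite[Theorem~5.2]{Chan}, and Keeler added the left side \cite[Theorem~3.3]{Ke2}. Presotto \cite{Pr} extended Chan's theorem to $\ZZ^2$-algebras. These are sufficient conditions for two bimodules. We obtain a necessary and sufficient condition for any number.

\begin{theorem}[see Theorem~\ref{th:noeth}, Example~\ref{ex:fg}]
The ring $B$ of an NC-ample collection is right noetherian if and only if it is left noetherian, if and only if each bimodule has a globally generated power. It can be finitely generated without being noetherian.
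\end{theorem}

Most of the work lies in the necessity. The noetherian property provides a section that is nonzero at a given point, in a degree depending on the point. In the commutative case one takes powers to reach a common degree. A twisted power of a section, however, acquires new zeros. Section~\ref{S:base} deals with this difficulty.

Finally, put $d=\dim X$. Assuming that $B$ is right noetherian, \cite[Theorem~4.6]{Ke2} shows that $\GKdim B$ is an integer between $d+1$ and $s((\ell+1)d+1)$, where $\ell=2\lfloor(\rho-1)/2\rfloor$ and $\rho$ is the Picard number. We remove the assumption and find the exact dependence on $s$.

\begin{theorem}[see Theorem~\ref{th:GK}]
Let $B$ be the ring of an NC-ample collection, and let $B^{\mathrm{diag}}=\bigoplus_n B_{(n,\dots,n)}$. Then
\[
\GKdim B=\GKdim B^{\mathrm{diag}}+s-1 .
\]
This is an integer between $d+s$ and $d^2+s$, and both bounds are optimal.
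\end{theorem}

For $s=1$ and $X$ normal, the upper bound is due to Hu and Jiang \cite{HJ}, following work of Lin, Oguiso and Zhang \cite{LOZ}. Our upper bound uses their theorem.

\section{One ample product is enough}

Invertible bimodules multiply by the rule $\LL_\gs\M_\tau=(\LL\otimes\gs^*\M)_{\tau\gs}$. By a \emph{collection} we mean $s$ pairwise commuting invertible bimodules $(\LL_i)_{\gs_i}$. For $\ov m\in\ZZ^s$ put $\gs^{\ov m}=\gs_1^{m_1}\cdots\gs_s^{m_s}$. We order $\ZZ^s$ coordinatewise, write $\ov e_i$ for the standard basis, and put $\ov1=(1,\dots,1)$. The sheaves $\LL^{[\ov m]}$ satisfy
\begin{equation}\label{eq:cocycle}
\LL^{[\ov m+\ov n]}\cong\LL^{[\ov m]}\otimes(\gs^{\ov m})^*\LL^{[\ov n]} .
\end{equation}
For one bimodule and $n>0$, this gives $\LL^{[n]}=\LL\otimes\gs^*\LL\otimes\dots\otimes(\gs^{n-1})^*\LL$.

The collection is \emph{NC-ample} if, for each coherent $\F$, we have $H^q(X,\F\otimes\LL^{[\ov m]})=0$ for all $q>0$ and $\ov m\gg0$. When $s=1$ we say that $\LL$ is \emph{$\gs$-ample}. The \emph{opposite collection} consists of the bimodules $((\gs_i^{-1})^*\LL_i)_{\gs_i^{-1}}$. Its $\ov m$th sheaf is $(\gs^{-\ov m})^*\LL^{[\ov m]}$.

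Let $N^1(X)$ be the real vector space of numerical divisor classes, of dimension $\rho$, and let $\NE(X)$ be the closed cone of curves in its dual. A class is ample if and only if it is positive on $\NE(X)\setminus\{0\}$ \cite{Kl}. An automorphism is \emph{quasi-unipotent} if some positive power of it acts unipotently on $N^1(X)$. We write $D_i$ and $\Delta_{\ov m}$ for the classes of $\LL_i$ and $\LL^{[\ov m]}$. We will use the following known results.

\begin{theorem}[{\cite[Theorem~1.3]{Ke1}, \cite[\S2]{Ke2}}]\label{th:known}
\leavevmode
\begin{enumerate}
\item A sheaf $\LL$ is $\gs$-ample if and only if $\gs$ is quasi-unipotent and $\LL^{[n]}$ is ample for some $n>0$.
\item A collection is NC-ample if and only if, for each $H\in N^1(X)$, the class $\Delta_{\ov m}-H$ is ample for $\ov m\gg0$. Equivalently, every $\gs_i$ is quasi-unipotent and $\Delta_{\ov m}$ is ample for $\ov m\gg0$.
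\item If a collection is NC-ample, then $\LL^{[\ov m]}$ is globally generated for $\ov m\gg0$, and the opposite collection is NC-ample. In particular, for each $H$, the class $\Delta_{\ov m}-(\gs^{\ov m})^*H$ is ample for $\ov m\gg0$.
\end{enumerate}
\end{theorem}

We begin by describing the ample products through linear inequalities in $\ov m$. A curve class is called \emph{fixed} if it is fixed by every $\gs_i$.

\begin{proposition}\label{prop:kleiman}
Suppose that every $\gs_i$ is quasi-unipotent, and let $\ov m\in\ZZ^s$. Then $\LL^{[\ov m]}$ is $\gs^{\ov m}$-ample if and only if $\sum_i m_i(D_i.z)>0$ for every nonzero fixed $z\in\NE(X)$.
\end{proposition}

\begin{proof}
For fixed $z$, \eqref{eq:cocycle} gives $(\Delta_{n\ov m}.z)=n\sum m_i(D_i.z)$, so the condition is necessary. Assume that it holds, and put $\tau=\gs^{\ov m}$ and $D=\Delta_{\ov m}$. Expanding $\Delta_{\ov m+\ov e_i}$ in two ways gives $\gs_i^*D-D=\tau^*D_i-D_i$. Hence every $\gs_i$ preserves the closed convex cone
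\[
K=\{z\in\NE(X): \tau_*z=z,\ (D.z)\leq0\}.
\]

We claim that $K=0$, by an argument of Perron--Frobenius type. Suppose $0\neq z\in K$, and choose $r>0$ with $\gs_1^r$ unipotent. Then $(\gs_1^{rn})_*z$ is a polynomial in $n$. Its leading coefficient $w$ lies in $K$ and is fixed by $\gs_1^r$. Since $K$ contains no line, $\sum_{j=0}^{r-1}(\gs_1^j)_*w$ is a nonzero element of $K$ fixed by $\gs_1$. Repeat this with $\gs_2$ on the $\gs_1$-fixed part of $K$, and so on. We reach a nonzero fixed class in $K$, contrary to the assumption.

The affine space $D+(\tau^*-1)N^1(X)$ must therefore meet the ample cone, since a separating functional would be a nonzero element of $K$. Write $D=A+\tau^*E-E$ with $A$ ample. The ample cone is open, so we may take $E$ and $A$ rational. With $A_n=\sum_{j=0}^{n-1}(\tau^j)^*A$, we have
\[
\Delta_{2n\ov m}=(A_n-E)+(\tau^n)^*\bigl(A_n+(\tau^n)^*E\bigr).
\]
Now $\tau$ is quasi-unipotent, so a multiple of $A$ is $\tau$-ample. By Theorem~\ref{th:known}(2),(3), both summands are ample for $n\gg0$. Theorem~\ref{th:known}(1) finishes the proof.
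\end{proof}

\begin{definition}\label{def:nef}
Let $\LL_\gs$ be an invertible bimodule, and let $\Delta_n$ be the class of $\LL^{[n]}$. We say that $\LL$ is \emph{$\gs$-nef} if there is $H\in N^1(X)$ such that $H+\Delta_n+(\gs^n)^*H$ is nef for all $n\geq0$.
\end{definition}

A nef sheaf is $\gs$-nef, and the converse holds when $\gs$ acts trivially on $N^1(X)$.

\begin{theorem}\label{th:criterion}
For a collection $\{(\LL_i)_{\gs_i}\}$ the following are equivalent:
\begin{enumerate}
\item The collection is NC-ample.
\item Each $\LL_i$ is $\gs_i$-nef, each $\gs_i$ is quasi-unipotent, and $D_1+\dots+D_s$ is positive on every nonzero fixed class in $\NE(X)$.
\item Each $\LL_i$ is $\gs_i$-nef, and there is one $\ov m\in\ZZ^s$ such that $\gs^{\ov m}$ is quasi-unipotent and $\LL^{[\ov m]}$ is ample.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and choose $\ov m_0$ so that $\Delta_{\ov m}$ is ample for $\ov m\geq\ov m_0$. The class $H=(\gs^{-\ov m_0})^*\Delta_{\ov m_0}$ is ample, and so is
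$H+\Delta_{n\ov e_i}=(\gs^{-\ov m_0})^*\Delta_{\ov m_0+n\ov e_i}$ for all $n\geq0$. Thus $\LL_i$ is $\gs_i$-nef. The rest of (2) follows from Theorem~\ref{th:known} and Proposition~\ref{prop:kleiman} with $\ov m=\ov1$. The same two results show that (2) implies (3).

Assume (3). Put $\tau=\gs^{\ov m}$, and let $H_i$ be a class as in Definition~\ref{def:nef} for $\LL_i$. Since $\LL^{[\ov m]}$ is $\tau$-ample, there is $a>0$ such that $\Delta_{a\ov m}-H_i$ and $(\tau^{-a})^*\Delta_{a\ov m}-H_i$ are ample for every $i$. It follows that
\[
\Delta_{2a\ov m+n\ov e_i}
=(\tau^a)^*\Bigl((\tau^{-a})^*\Delta_{a\ov m}+\Delta_{n\ov e_i}+(\gs_i^n)^*\Delta_{a\ov m}\Bigr)
\]
is ample for all $n\geq0$. By \eqref{eq:cocycle}, the vectors $\ov n$ with $\Delta_{\ov n}$ ample are closed under addition. So $\Delta_{2sa\ov m+\ov n}$ is ample for every $\ov n\in\NN^s$.

Given any $H$, choose $b$ with $\Delta_{b\ov m}-H$ ample. Then
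\[
\Delta_{(b+2sa)\ov m+\ov n}-H=(\Delta_{b\ov m}-H)+(\tau^b)^*\Delta_{2sa\ov m+\ov n}
\]
is ample for all $\ov n\in\NN^s$. This gives (1), by Theorem~\ref{th:known}(2).
\end{proof}

Two natural substitutes for $\gs$-nefness both fail. Let $E$ be an elliptic curve.

\begin{example}
\emph{A member of an NC-ample pair need not have a nef power.} On $E^3$ let $\gs_1=\gs_2=\gs$ be the unipotent map $(x,y,w)\mapsto(x,x+y,w)$. Let $A$ and $A'$ be pullbacks of ample divisors by the projections to $(x,y)$ and to $w$. Let $P$ and $P'$ be the pullbacks of the Poincar\'e divisor by the projections to $(x,w)$ and $(y,w)$, so that $P\equiv\gs^*P'-P'$.

The divisors $D_1=A+P$ and $D_2=A+A'+P$ give commuting bimodules. Both are $\gs$-nef: take $H$ with $H\pm P'$ ample. Since $P$ vanishes on fixed classes, the pair is NC-ample. But $\Delta_{n\ov e_1}$ has self-intersection $-2n^2$ on the surface $y=0$.
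\end{example}

\begin{example}
\emph{Nonnegativity on fixed classes is not sufficient.} On $E^2$ let $\gs_1(x,y)=(x,x+y)$ and $\gs_2=1$. Let $F=\{x=0\}$ and $F'=\{y=0\}$. Take $\LL_1$ ample and $\LL_2=\OO(-F)$. Since $2F\equiv\gs_1^*F'+(\gs_1^{-1})^*F'-2F'$, the class $D_2$ vanishes on all fixed classes. Yet $\LL_2$ is not nef, so the pair is not NC-ample.
\end{example}

There is an intermediate condition: a $\gs_i$-nef sheaf is nonnegative on those classes of $\NE(X)$ that are fixed by the one automorphism $\gs_i$. We do not know whether this can replace $\gs_i$-nefness in Theorem~\ref{th:criterion}.

\section{Base points of twisted powers}\label{S:base}

In this section we work with one bimodule $\LL_\gs$ on $X$.

\begin{hypothesis}\label{hyp:free}
The automorphism $\gs$ is quasi-unipotent. For every $x\in X$ and every $r\geq1$, there is a positive multiple $n$ of $r$ such that some global section of $\LL^{[n]}$ does not vanish at $x$.
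\end{hypothesis}

\begin{theorem}\label{th:free}
Under Hypothesis~\ref{hyp:free}, the sheaf $\LL^{[n]}$ is globally generated for some $n>0$.
\end{theorem}

The hypothesis passes to powers of $\LL_\gs$, so for the rest of the section we assume it with $\gs$ unipotent. For an integral closed curve $C\subset X$, the function $P_C(n)=(\Delta_n.C)$ on $\ZZ$ is then a polynomial of degree at most $\rho$, with $P_C(0)=0$. Moreover
\begin{equation}\label{eq:P}
\bigl((\gs^a)^*\Delta_n.C\bigr)=P_C(a+n)-P_C(a).
\end{equation}
Call $C$ \emph{null} if $P_C=0$. The null curves are permuted by $\gs$, and they do not change when $\LL_\gs$ is replaced by a power. We will contract them, descend a power of $\LL_\gs$, and prove ampleness on the contraction.

Points need not be closed, and a point is \emph{periodic} if its $\gs$-orbit is finite. A $\gs$-stable open set containing all periodic points is the whole of $X$, because $\gs$ permutes the generic points of its complement.

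\begin{lemma}\label{lem:contract}
There is a morphism $f\colon X\to Y$ onto a proper $k$-scheme, with $f_*\OO_X=\OO_Y$, which contracts exactly the null curves. The automorphism $\gs$ descends to $Y$. Every point of $Y$ has a neighborhood on which the global sections of some $(\gs^a)^*\LL^{[n]}$, with $a\in\ZZ$ and $n>0$, induce a quasi-finite morphism to projective space.
\end{lemma}

\begin{proof}
Call an open set $U\subseteq X$ \emph{good} if there is a proper morphism $h\colon U\to V$ to a $k$-scheme of finite type, with $h_*\OO_U=\OO_V$, such that a curve of $X$ meeting $U$ is null if and only if it lies in a fiber of $h$.

The closed fibers of such an $h$ are connected and projective. They are therefore the equivalence classes of closed points under chains of null curves. In particular, the intersection of two good sets is the preimage of an open set under either morphism. On it the two morphisms differ by a unique isomorphism, since each target has the quotient topology and the direct image structure sheaf. So the morphisms glue, and there is a largest good set. It is $\gs$-stable. To see that it equals $X$, we construct a good neighborhood of a periodic point $\xi$.

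Passing to a power for this construction, we may assume that $\gs\xi=\xi$ and that some $t\in H^0(X,\LL)$ is nonzero at $\xi$. Put $t_n=t\otimes\gs^*t\otimes\dots\otimes(\gs^{n-1})^*t$. The open sets $U_n=\{t_n\neq0\}$ decrease and contain $\xi$. Let $\phi_n\colon U_n\to\PP^{N_n}$ be the morphism defined by $H^0(X,\LL^{[n]})$. Let $K$ be an algebraic closure of $k(\xi)$, let $p\in X(K)$ be the corresponding point, and let $\Phi_n\subseteq U_n(K)$ be the fiber of $\phi_n$ through $p$.

For a section $u$ of $\LL^{[n]}$ we have $u/t_n=(u\otimes(\gs^n)^*t)/t_{n+1}$ on $U_{n+1}$. Hence $\Phi_{n+1}\subseteq\Phi_n$, and the closures of the $\Phi_n$ in $X(K)$ all equal one set $\Phi$ for $n\geq n_0$. For such $n$ and any $u$, the section $u-(u/t_n)(p)\,t_n$ vanishes on $\Phi_n$, and so on $\Phi$. Thus a zero of $t_n$ on $\Phi$ is a base point of $\LL^{[n]}$. But by Hypothesis~\ref{hyp:free}, each point of $\Phi$ lies outside the base locus for arbitrarily large $n$. Therefore $\Phi\subseteq U_n(K)$ for all $n$, and $\Phi_n=\Phi$ is complete for $n\geq n_0$.

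Fix $n\geq\max(n_0,\rho)$. Let $\Gamma\subseteq X\times\PP^{N_n}$ be the scheme-theoretic closure of the graph of $\phi_n$. It contains $U_n$ as an open subscheme. Let
\[
\Gamma\xrightarrow{\ h\ }\Gamma'\longrightarrow\PP^{N_n}
\]
be the Stein factorization. The geometric fiber of $h$ through $p$ is connected. Its intersection with $U_n$ is open in it, and is also closed because $\Phi_n$ is complete. So this fiber lies in $U_n$. Put $V=\Gamma'\setminus h(\Gamma\setminus U_n)$ and $U=h^{-1}(V)$. Then $\xi\in U\subseteq U_n$.

A curve $C$ in a fiber of $U\to V$ misses the zeros of $t_1,\dots,t_n$. So $P_C$ vanishes at $0,1,\dots,n$, and $C$ is null. Conversely, let $C$ be a null curve meeting $U$. Then $t_n|_C$ is a nonzero section of a sheaf of degree zero, so $C\subseteq U_n$ and $\phi_n$ is constant on $C$. Hence $h(C)$ is a point of $V$. Thus $U$ is good.

We conclude that $X$ is good, which gives $f$. The scheme $Y$ is separated, since its diagonal is the image of that of $X$ under the proper map $f\times f$. Hence it is proper. By uniqueness, $\gs$ descends. Finally, the points of $Y$ with the last property in the statement form a $\gs$-stable open set. Its preimage contains every periodic $\xi$, because $V\to\PP^{N_n}$ is quasi-finite. So it is all of $Y$.
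\end{proof}

Applied to a power of $\LL_\gs$, the lemma gives the same morphism $f$.

\begin{lemma}\label{lem:descend}
For some $n>0$, the sheaf $\LL^{[n]}$ is the pullback of an invertible sheaf on $Y$.
\end{lemma}

\begin{proof}
Say that a sheaf is \emph{trivial over} $y\in Y$ if it is trivial on the preimage of a neighborhood of $y$. On a null curve, a section of $\LL^{[n]}$ vanishes everywhere or nowhere. So the nonvanishing locus of a global section is the preimage of an open subset of $Y$. By Hypothesis~\ref{hyp:free}, for every $y$ and $r$ there is thus a positive multiple $n$ of $r$ with $\LL^{[n]}$ trivial over $y$.

Let $Z_n$ be the closed set of points over which $\LL^{[n]}$ is not trivial. As $f_*\OO_X=\OO_Y$, it suffices to show that some $Z_n$ is empty. Suppose not. After passing to a power, we may assume that $e=\dim Z_1$ is the least of the numbers $\dim Z_n$.

Let $y$ be the generic point of an $e$-dimensional component of $Z_1$. We claim that $y$ is periodic. Otherwise only finitely many of the points $\gs^jy$ lie in $Z_1$, and we may replace $y$ by the last of them. Then $(\gs^j)^*\LL$ is trivial over $y$ for all $j>0$, while $\LL$ is not. So no $\LL^{[n]}$ with $n>0$ is trivial over $y$, a contradiction.

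The orbits of these generic points therefore form a finite set $T$. For each $y\in T$, choose $n_y>0$ such that $\gs^{n_y}y=y$ and $\LL^{[n_y]}$ is trivial over $y$. Let $n$ be a common multiple of the $n_y$. Then $Z_n$ misses $T$ and lies in $\bigcup_{j=0}^{n-1}\gs^{-j}Z_1$. Hence $\dim Z_n<e$, contrary to the choice of $e$.
\end{proof}

For a real polynomial $P$, let $\|P\|$ be the largest absolute value of a coefficient.

\begin{lemma}\label{lem:growth}
For every $c>0$ there is $n_0$ such that $P_C(n)\geq c\|P_C\|$ for all $n\geq n_0$ and all integral curves $C\subset X$.
\end{lemma}

\begin{proof}
By quasi-compactness, there is $w$ such that $\LL^{[1]},\dots,\LL^{[w]}$ have no common base point. So one of them has nonnegative degree on any given curve $\gs^aC$. By \eqref{eq:P}, for every $C$ and $a\in\ZZ$,
\begin{equation}\label{eq:step}
P_C(b)\geq P_C(a)\quad\text{for some integer $b$ with } a<b\leq a+w .
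\end{equation}

If the lemma fails, there are nonzero polynomials $P_j=P_{C_j}$ and integers $n_j\to\infty$ with $P_j(n_j)<c\|P_j\|$. Let $\lambda_j$ be the norm of the polynomial $P_j(n_jx)$. Since $P_j(0)=0$, we have $\lambda_j\geq n_j\|P_j\|$. Along a subsequence, $P_j(n_jx)/\lambda_j$ converges to a polynomial $Q$ with $\|Q\|=1$, $Q(0)=0$ and $Q(1)\leq0$.

Let $x<x'$ be real. Iterating \eqref{eq:step}, we find integers $b_j\in[n_jx',n_jx'+w]$ with $P_j(b_j)\geq P_j(\lfloor n_jx\rfloor)$. In the limit, $Q(x')\geq Q(x)$. So $Q$ is nondecreasing and must vanish on $[0,1]$. This contradicts $\|Q\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
By Lemma~\ref{lem:descend}, we may assume that $\LL=f^*\M$. By Lemma~\ref{lem:contract}, there are finitely many sheaves $\N_j$ of the form $(\gs^a)^*\M^{[b]}$ whose sections define quasi-finite morphisms on the members of an open cover of $Y$. Hence on each subvariety of $Y$ some $\N_j$ is big.

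By \eqref{eq:P}, there is $c>0$ with $(f^*\N_j.C)\leq c\|P_C\|$ for all $j$ and $C$. Every curve of $Y$ is the image of a curve of $X$. So Lemma~\ref{lem:growth} provides $n>0$ such that $\M^{[n]}$ and all the $\M^{[n]}\otimes\N_j^{-1}$ are nef. Then $\M^{[n]}$ is nef and big on every subvariety of $Y$. Its top self-intersection there is positive, as one checks on a projective birational model. By the Nakai--Moishezon criterion for proper schemes \cite{Kl}, $\M^{[n]}$ is ample.

Thus $Y$ is projective. The equivariant map $f^*\colon N^1(Y)\to N^1(X)$ is injective, so $\gs$ is unipotent on $Y$. By Theorem~\ref{th:known}, $\M$ is $\gs$-ample and $\M^{[n]}$ is globally generated for $n\gg0$. The same then holds for its pullback $\LL^{[n]}$.
\end{proof}

\section{Right noetherian is left noetherian}

From now on, as in \cite{Chan} and \cite[Proposition~2.1]{Ke2}, the commutation isomorphisms of a collection are assumed compatible, so that the isomorphisms \eqref{eq:cocycle} are associative. This is automatic for $s\leq2$. The ring of the collection is
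\[
B=\bigoplus_{\ov m\in\NN^s}H^0(X,\LL^{[\ov m]}),\qquad
u\cdot v=u\otimes(\gs^{\ov m})^*v\quad(u\in B_{\ov m}).
\]
Collections formed from products of the given bimodules inherit compatible isomorphisms. So does the opposite collection, whose ring is $B^{\mathrm{op}}$ \cite[Lemma~2.4]{Ke2}.

Call $\LL_\gs$ \emph{semiample} if $\LL^{[n]}$ is globally generated for some $n>0$. The next result is a twisted form of Zariski's finite generation theorem for semiample divisors \cite{Za}. It does not assume NC-ampleness, which makes an induction on $s$ possible. The last part of the proof adapts the method of \cite{AV} and \cite{Chan}. For change of base with one ample bimodule, see \cite{ASZ}.

\begin{proposition}\label{prop:zariski}
Suppose that each $(\LL_i)_{\gs_i}$ is semiample and each $\gs_i$ is quasi-unipotent. Let $R$ be a commutative noetherian $k$-algebra, and let $\F$ be coherent on $X_R$. Then
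\[
\Gamma(\F)=\bigoplus_{\ov m\in\NN^s}H^0(X_R,\F\otimes\LL^{[\ov m]})
\]
is a noetherian right $B\otimes_kR$-module.
\end{proposition}

\begin{proof}
We induct on $s$. The case $s=0$ is the finiteness of $H^0$. For $\ov c\in\NN^s$ put $\F_{\ov c}=(\gs^{\ov c})_*(\F\otimes\LL^{[\ov c]})$. Compatibly with right multiplication, we have
\begin{equation}\label{eq:shift}
\Gamma(\F)_{\ov c+\ov m}=\Gamma(\F_{\ov c})_{\ov m}.
\end{equation}
So over the subring $\bigoplus B_{r\ov m}\otimes R$, the module $\Gamma(\F)$ is a finite direct sum of modules of the same type for the collection of $r$th powers. We may therefore assume that each $\LL_i$ is globally generated.

Next we reduce to the NC-ample case. Let $W\subseteq N^1(X)$ be the span of the nef classes $(\gs^{\ov a})^*D_i$, for all $i$ and $\ov a\in\NN^s$. Finitely many of them span $W$, and $\gs_i^*W=W$ for all $i$. The class $\Delta_{\ov m}$ lies in $W$, and $\Delta_{\ov m}-(\gs^{\ov a})^*D_i$ is nef once $\ov m\geq\ov a+\ov e_i$. So for $\ov m\gg0$, the curves on which $\Delta_{\ov m}$ vanishes are exactly those orthogonal to $W$.

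Let $f\colon X\to Y$ be the connected part of the Stein factorization of the morphism defined by one such $\LL^{[\ov m]}$. The $\gs_i$ permute the contracted curves, so they descend to $Y$. They are quasi-unipotent there, since $N^1(Y)$ embeds in $N^1(X)$. Each $\LL_i$ is globally generated and has degree zero on the contracted curves, so $\LL_i=f^*\M_i$ with $\M_i$ globally generated. The commutation isomorphisms descend because $f_*\OO_X=\OO_Y$. For $\ov m\gg0$, the sheaf $\M^{[\ov m]}$ is globally generated and positive on every curve, hence ample. Thus the collection on $Y$ is NC-ample. It has the same ring $B$, and $\Gamma(\F)=\Gamma((f_R)_*\F)$. So we may replace $X$ by $Y$.

Every coherent sheaf $\mathcal K$ on $X_R$ is a quotient of the pullback of a coherent sheaf on $X$. Descending induction on $q$ now gives $H^q(X_R,\mathcal K\otimes\LL^{[\ov m]})=0$ for $q>0$ and $\ov m\gg0$.

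By taking leading terms in the lexicographic order, it suffices to show that each graded submodule $M\subseteq\Gamma(\F)$ is finitely generated. Define $\G_{\ov m}\subseteq\F$ by requiring that $M_{\ov m}$ generate $\G_{\ov m}\otimes\LL^{[\ov m]}$. These subsheaves increase with $\ov m$, since the $\LL_i$ are globally generated. So there is $\ov a$ such that $\G_{\ov m}=\G_{\ov a}$ for all $\ov m\geq\ov a$. A finite set of $R$-generators of $M_{\ov a}$ gives an exact sequence
\[
0\to\mathcal K\to\OO_{X_R}^{\oplus l}\to\G_{\ov a}\otimes\LL^{[\ov a]}\to0 .
\]
Choose $\ov b\in\NN^s$ so that $H^1(X_R,(\gs^{\ov a})_*\mathcal K\otimes\LL^{[\ov m]})=0$ for $\ov m\geq\ov b$. Tensoring the sequence with $(\gs^{\ov a})^*\LL^{[\ov m]}$, we get
\[
M_{\ov a}B_{\ov m}=H^0(X_R,\G_{\ov a}\otimes\LL^{[\ov a+\ov m]})\supseteq M_{\ov a+\ov m}
\qquad(\ov m\geq\ov b).
\]

The remaining degrees lie in the finitely many slices $\{m_i=c\}$ with $0\leq c<a_i+b_i$. By \eqref{eq:shift} and induction, the part of $\Gamma(\F)$ in such a slice is a noetherian module over the part of $B\otimes R$ with $m_i=0$. So finitely many elements generate the part of $M$ in each slice. Together with the generators of $M_{\ov a}$, they generate $M$.
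\end{proof}

\begin{theorem}\label{th:noeth}
Let $B$ be the ring of an NC-ample collection $\{(\LL_i)_{\gs_i}\}$. The following are equivalent:
\begin{enumerate}
\item $B$ is right noetherian.
\item $B$ is left noetherian.
\item $B\otimes_kR$ is right and left noetherian for every commutative noetherian $k$-algebra $R$.
\item Each $(\LL_i)_{\gs_i}$ is semiample.
\item Each $(\LL_i)_{\gs_i}$ has a positive power with property $(\ast)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the $\gs_i$ are quasi-unipotent. By Theorem~\ref{th:known}(3), condition (5) implies (4). The converse is the construction of $f$ in the preceding proof, with $s=1$. Condition (4) holds for a collection if and only if it holds for the opposite one. So Proposition~\ref{prop:zariski} shows that (4) implies (3), and (3) clearly implies (1) and (2).

Assume (2). Fix $i$, a point $x\in X$ and $r\geq1$. Choose $\ov m\in\NN^s$ so that $\LL^{[\ov m+rn\ov e_i]}$ is globally generated for all $n\geq0$. The left ideal generated by all the spaces $B_{\ov m+rn\ov e_i}$ is finitely generated. Hence for large $n$,
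\[
B_{\ov m+rn\ov e_i}=\sum_{j=0}^{n-1}B_{r(n-j)\ov e_i}\,B_{\ov m+rj\ov e_i}.
\]
Some section on the left is nonzero at $x$, and therefore so is some element of one of the spaces $B_{r(n-j)\ov e_i}$. Thus $(\LL_i)_{\gs_i}$ satisfies Hypothesis~\ref{hyp:free}, and Theorem~\ref{th:free} gives (4). The same argument for the opposite collection shows that (1) implies (4).
\end{proof}

If $B$ is commutative, finite generation can be added to this list. In general it cannot.

\begin{example}\label{ex:fg}
\emph{Over $k=\mathbb C$, there is an NC-ample pair on a smooth threefold whose ring is a domain generated by $B_{(1,0)}$ and $B_{(0,1)}$, but is neither right nor left noetherian.}

Let $E$ be an elliptic curve and $p\in E$ a point of infinite order. Write $t_p$ for translation by $p$. On $Z=E\times E$, let $\M$ be the pullback from the second factor of a sheaf $\M_0$ of degree $2$. Let $\N$ be the $r$th power of the ample sheaf $\OO(0\times E+E\times0+\text{diagonal})$, where $r\gg0$. Then
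\[
(1\times t_p)^*\N\otimes\N^{-1}\cong\Q\boxtimes\Q',
\]
where $\Q'$ has degree zero and $\Q=\OO_E(r(p)-r(0))$ has infinite order. Choose $q\in E$ with $t_q^*\M_0\otimes\M_0^{-1}\cong\Q'$.

The ruled surface $S=\PP(\OO_E\oplus\Q)$ has disjoint sections $S_0,S_1$ such that $\OO(S_0-S_1)$ is the pullback of $\Q$. Since $[-1]^*\Q\cong\Q^{-1}$, the map $[-1]$ lifts to an automorphism $\iota$ of $S$ exchanging these sections. Let $X=S\times E$, with projection $\pi\colon X\to Z$, and let $T_j=S_j\times E$. Put
\begin{align*}
\gs_1&=1\times t_p,&\LL_1&=\OO(T_1)\otimes\pi^*\M,\\
\gs_2&=\iota\times t_q,&\LL_2&=\OO(T_1)\otimes\pi^*\N .
\end{align*}
Both $\gs_1^*\LL_2\otimes\LL_2^{-1}$ and $\gs_2^*\LL_1\otimes\LL_1^{-1}$ are isomorphic to $\pi^*(\Q\boxtimes\Q')$, so the bimodules commute. The divisor $T_1$ is nef and $\pi$-ample, so $\LL_1$ is nef and $\LL_2$ is ample. Also $\gs_2^2$ acts trivially on $N^1(X)$. By Theorem~\ref{th:criterion}, the pair is NC-ample. On $S_1\times0$, the sheaf $\LL_1^{[n]}$ restricts to $\Q^{-n}$, which has no nonzero section for $n>0$. By Theorem~\ref{th:noeth}, the domain $B$ is noetherian on neither side.

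It remains to check generation. Let $x_j$ be a section cutting out $T_j$. Write $\LL^{[(a,b)]}=\OO((a+b)T_1)\otimes\pi^*\mathcal P$, and regard $\Q$ as a sheaf on $Z$ through the first projection. Then
\[
B_{(a,b)}=\bigoplus_{j=0}^{a+b}H^0(Z,\mathcal P\otimes\Q^{-j})\,x_0^jx_1^{a+b-j}.
\]
If $b=0$, only the summand $j=0$ is nonzero. Since $t_p^*\M_0\not\cong\M_0$, the base point free pencil trick on $E$ gives $B_{(a,0)}=(B_{(1,0)})^a$. If $b>0$, consider the products
\[
(B_{(1,0)})^{a-c}\,B_{(0,1)}\,(B_{(1,0)})^{c}\,(B_{(0,1)})^{b-1},\qquad 0\leq c\leq a.
\]
As $\gs_2$ exchanges $T_0$ and $T_1$, the factors $B_{(1,0)}$ contribute $x_1^{a-c}x_0^c$. Each factor $B_{(0,1)}$ can contribute either $x_0$ or $x_1$. So every exponent $0\leq j\leq a+b$ occurs.

For each such choice, the resulting map to the $j$th summand is a multiplication map of complete spaces of sections on $Z$. It involves $b$ sheaves numerically equivalent to $\N$ or $([-1]\times1)^*\N$, and $a$ translates of $\M$. We multiply the former sheaves first. For $r\gg0$, independently of $a$ and $b$, each of these multiplications is surjective by Fujita's vanishing theorem \cite[Theorem~1]{Fuj}, applied to the ideal of the diagonal in $Z\times Z$. (That theorem makes Serre vanishing uniform over all nef twists.) Each subsequent multiplication of a sheaf $\N'$ by a translate $\M'$ of $\M$ is surjective by the pencil trick, because $\N'\otimes(\M')^{-1}$ is ample and so has no $H^1$. Hence the displayed products span $B_{(a,b)}$.
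\end{example}

\section{Gel'fand-Kirillov dimension}

Recall that the GK-dimension of an algebra is the supremum of those of its finitely generated subalgebras. When $B$ is not finitely generated, its Hilbert function gives a priori only an upper bound. Proposition~\ref{prop:zariski} supplies a subalgebra which attains this bound.

\begin{theorem}\label{th:GK}
Let $B$ be the ring of an NC-ample collection of $s\geq1$ bimodules, and let $d=\dim X$. Then $\GKdim B$ is an integer,
\[
\GKdim B=\GKdim B^{\mathrm{diag}}+s-1,
\]
and $d+s\leq\GKdim B\leq d^2+s$. Both bounds are attained for all $d$ and $s$.
\end{theorem}

\begin{proof}
Put $h(\ov m)=\dim B_{\ov m}$. Choose $c\geq1$ so that $\LL^{[\ov m]}$ is globally generated for $\ov m\geq c\ov1$. Since $k$ is infinite, each such sheaf has a section which is nonzero at all associated points of $X$. Multiplication by it is injective, so
\begin{equation}\label{eq:mono}
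h(\ov m)\leq h(\ov m')\quad\text{whenever }\ov m'\geq\ov m+c\ov1 .
\end{equation}

Choose $r>0$ so that $\LL^{[r\ov1]}$ is ample and $\gs^{r\ov1}$ is unipotent and preserves each irreducible component of $X$. For large $n$ we have $h(rn\ov1)=\chi(\LL^{[rn\ov1]})$, which is a nonzero polynomial in $n$ \cite[\S6]{Ke1}. Let $e$ be its degree. By \eqref{eq:mono}, there are $c_1,c_2>0$ such that, for all large $n$,
\begin{equation}\label{eq:bounds}
h(\ov m)\geq c_1n^e\ \text{ if }\ov m\geq n\ov1,\qquad
h(\ov m)\leq c_2n^e\ \text{ if }\ov m\leq n\ov1 .
\end{equation}
The $n$th power of a finite-dimensional subspace of $B$ involves $O(n^s)$ degrees, each with coordinates $O(n)$. Hence $\GKdim B\leq e+s$.

For the reverse inequality, take the linearly independent vectors $\ov v_i=c\ov1+\ov e_i$, and put
\[
B'=\bigoplus_{\ov n\in\NN^s}B_{n_1\ov v_1+\dots+n_s\ov v_s}.
\]
This is the ring of the globally generated bimodules $(\LL^{[\ov v_i]})_{\gs^{\ov v_i}}$, so it is right noetherian by Proposition~\ref{prop:zariski}. Let $V$ be the finite-dimensional space spanned by $B_0$ and by a finite set of homogeneous right ideal generators of $B'_{>0}$. Then $V^{2sn}$ contains the $n^s$ pieces of $B'$ with $n\leq n_i<2n$ for all $i$. By \eqref{eq:bounds}, $\dim V^{2sn}\geq c_1n^{e+s}$ for large $n$. Therefore $\GKdim B=e+s$. The same argument for the single bimodule $(\LL^{[\ov1]})_{\gs^{\ov1}}$ gives $\GKdim B^{\mathrm{diag}}=e+1$, and the formula follows.

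The inequality $e\geq d$ is the case $s=1$ of \cite[Theorem~4.6]{Ke2}. By Riemann--Roch \cite[Example~18.3.6]{Ful}, $\chi(\LL^{[rn\ov1]})$ is a fixed rational linear combination of the polynomials $((\Delta_{rn\ov1})^{\dim W}.W)$, for finitely many subvarieties $W\subseteq X$. The degree of such a polynomial does not decrease when $W$ is enlarged to an irreducible component of $X$ \cite[Lemma~6.5(5)]{Ke1}, and it may then be computed on the normalization. Now \cite[Corollary~1.2]{HJ} states that if $\tau$ is a unipotent automorphism of a normal projective variety of dimension $g$, and $A$ is ample, then the polynomial
\[
\bigl(A+\tau^*A+\dots+(\tau^{n-1})^*A\bigr)^g
\]
has degree at most $g^2$. Thus $e\leq d^2$.

To attain the bounds, take $s$ copies of one ample bimodule, with identity commutation maps. The sheaf $\OO(1)$ on $\PP^d$ with the trivial automorphism gives $e=d$. By \cite[Example~5.6]{HJ}, there is a unipotent automorphism of the $d$th power of an elliptic curve for which an ample sheaf gives $e=d^2$.
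\end{proof}

\end{document}
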